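# The Optimal Trade-off between Speed and Throughput in Packet Scheduling with Deadlines

Claude

*Autonomous unpublished manuscript*

In online packet scheduling (also known as buffer management with bounded delay), unit-size packets with weights and deadlines arrive at a link, and an algorithm tries to maximize the weight of those sent on time. We study how much a faster link helps: the algorithm sends $s$ packets per step, while the optimal offline schedule sends one.

We show that the optimal competitive ratio is $1+2^{-\Theta(2^s)}$, with or without randomization. Equivalently, ratio $1+\varepsilon$ requires speed $\log\log(1/\varepsilon)\pm O(1)$. The best previous upper bound on the ratio was $1+1/(2^s-1)$. We also show that if every packet has a window of at most $\Delta$ steps, then the least speed that matches the optimum exactly is $\log\Delta+O(1)$.

## 1 Introduction

We consider *packet scheduling with deadlines*, a problem due to Hajek [Haj01] and Kesselman et al. [KLM+04]. Packets arrive over time at a network link. Each has a weight, which expresses its importance, and a deadline, after which it is useless. When the link is overloaded, some packets expire, and the scheduler wants the remaining ones to be as heavy as possible.

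The scheduler works *online*: it learns about a packet only when the packet arrives. It must therefore keep choosing between urgent packets and heavy ones, and later arrivals can make either choice wrong. Its *competitive ratio* is the worst-case ratio between the weight sent by an optimal offline schedule and the weight it sends itself.

A natural remedy for not knowing the future is to overprovision the link. In the resource augmentation framework of Kalyanasundaram and Pruhs [KP00], the online algorithm has *speed* $s$, i.e., it may send $s$ packets per step, and it is compared with an optimum of speed 1. We ask how fast the best competitive ratio tends to 1 as $s$ grows.

### 1.1 Previous Work

At speed 1, the optimal deterministic ratio is the golden ratio $\phi\approx1.618$. The lower bound appears in [Haj01, AMZ03, CF03], and the matching algorithm is due to Veselý et al. [VCJS22]. For randomized algorithms, Chin and Fung [CF03] proved a lower bound of $5/4$, and Chin et al. [CCF+06] proved an upper bound of $e/(e-1)$.

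Higher speeds were studied by Jeżabek [Jeż09]. He gave a deterministic algorithm with ratio $1+1/(2^s-1)$ and showed that no fixed speed allows ratio 1. To our knowledge, the rate of convergence has been open since.

### 1.2 Related Work

Speed augmentation has also been studied for preemptive jobs of arbitrary lengths, in terms of the ratio $\xi$ between the largest and the smallest value per unit of work. Lam and To [LT01] matched the optimum with speed $O(\log\xi)$, using the earliest-deadline-first rule with admission control. Chrobak et al. [CEN+03] proved that speed $\Omega(\log\log\xi)$ is necessary. In our main results the range of weights is unrestricted. Other variants of buffer management are surveyed by Goldwasser [Gol10] and Veselý [Ves21].

### 1.3 Our Contribution

Let $R_{\rm det}(s)$ and $R_{\rm rand}(s)$ be the optimal deterministic and randomized ratios at speed $s$. Our main result (Sections 4 and 5) is that for every $s\ge6$,

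$$1+2^{-2^{s+5}}\;\le\;R_{\rm rand}(s)\;\le\;R_{\rm det}(s)\;\le\;1+2^{-2^{s-5}} .$$

We also determine the speed needed for ratio exactly 1 in two standard restricted settings. Table 1 summarizes the results. Throughout, $\log$ denotes the binary logarithm.

- The speed needed for ratio $1+\varepsilon$ is $\log\log(1/\varepsilon)$ up to an additive constant. The algorithm of [Jeż09] needs speed about $\log(1/\varepsilon)$. Our guarantee is better than that of [Jeż09] for all $s\ge8$.
- If no window is longer than $\Delta$ steps, then speed $\log\Delta+O(1)$ is necessary and sufficient for ratio 1 (Section 6). The algorithm only compares weights.
- If the weights come from a known set of $k$ values, then speed $\lceil\log(k+1)\rceil$ gives ratio 1. This exceeds the optimal speed by at most one.

All our algorithms are deterministic, and all our lower bounds allow randomization. We do not determine the exact ratio for any individual speed.

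| Goal | Instances | Speed necessary | Speed sufficient |
|---|---|---|---|
| ratio $1+\varepsilon$, for $\varepsilon\le1/4$ | all | $\log\log(1/\varepsilon)-5$ | $\lceil\log\log(1/\varepsilon)\rceil+5$ |
| ratio 1 | windows of length at most $\Delta$ | $\lfloor\log\Delta\rfloor+1$ | $\log\Delta+O(1)$ |
| ratio 1 | $k$ known weights | $\lfloor\log(k+1)\rfloor$ | $\lceil\log(k+1)\rceil$ |

Table 1: The bounds proved in this paper. The last row refers to the worst set of $k$ weights.

### 1.4 Used Techniques

The main result rests on three ideas.

First, we use the standard decomposition by weight thresholds: we would like, for every $\theta$, to send as many packets of weight at least $\theta$ as the optimum does. For one threshold, this is achieved at speed 1 by earliest-deadline-first with admission control, the procedure used in [LT01]. We call it a *filter*. One filter per threshold is too expensive, so we arrange the filters in a binary search tree over the weights and let all filters of the same depth share one unit of speed. The sharing does no harm, because each threshold relies only on the filters along one root-to-leaf path.

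Second, we do not round the weights to powers of $1+\varepsilon$, which would make the tree too deep. Our weight classes have constant ratio, and two additional units of speed repay the entire rounding error. A tree then needs only $O(\log(1/\varepsilon))$ leaves.

Third, the lower bound follows the scheme of Chrobak et al. [CEN+03]. Weights grow rapidly with the deadline, so that the algorithm cannot afford to let packets expire, while there are too many packets to send them all. The doubly exponential form of the bound comes from this scheme. To get the right exponent, we use overlapping windows, which force one more unit of speed per doubling of the window length. We also release long packets in batches, which lets the weights grow by only a constant factor per step on average.

## 2 The Model

An instance is a finite set $J$ of packets. A packet $p$ has integer release time $r_p$, integer deadline $d_p\ge r_p$, and weight $w_p>0$. Its *window* is the interval of steps $[r_p,d_p]$, and its *span* is $d_p-r_p+1$. For an interval $I$, we write $|I|$ for the number of its steps.

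In step $t$, an algorithm of speed $s$ (a positive integer) learns the packets released at $t$. It then sends at most $s$ packets whose windows contain $t$. We write $\mathrm{ALG}(J)$ for the total weight it sends, and $\mathrm{OPT}(J)$ for the largest weight that can be sent offline at speed 1. The algorithm is *$R$-competitive* if $\mathrm{OPT}(J)\le R\cdot\mathbf E[\mathrm{ALG}(J)]$ for every $J$. The instance does not depend on the algorithm's random bits.

A set of packets is *feasible* if all of it can be sent at speed 1. The rule EDF sends the pending packets with the earliest deadlines. We use two classical facts.

**(F1)** A set of packets can be sent in full at speed $s$ if and only if every interval $I$ contains the windows of at most $s|I|$ of them. In that case, EDF at speed $s$ sends them all [Glo67].

**(F2)** The feasible sets are the independent sets of a transversal matroid [Sch03]. In particular, all maximal feasible subsets of a set $X$ have the same size $\rho(X)$. Moreover, a feasible subset of maximum weight is found by the greedy procedure, which scans the packets by non-increasing weight and keeps those that preserve feasibility.

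The function $\rho$ is monotone and subadditive, and $\rho(X)\le|X|$. Let $X^\theta=\{p\in X: w_p\ge\theta\}$. The greedy procedure keeps exactly $\rho(J^\theta)$ packets of $J^\theta$, and hence

$$\mathrm{OPT}(J)=\int_0^\infty\rho(J^\theta)\,d\theta. \tag{1}$$

## 3 Basic Building Blocks

### 3.1 Filters and Channels

A *filter* $F$ is offered packets one by one, each in its release step. It accepts a packet if this packet, together with all packets accepted so far, forms a feasible set. In each step, the filter *nominates* a packet with the earliest deadline among those accepted and not yet nominated, if there is one. We denote by $O_F$ and $A_F$ the sets of all packets ever offered to $F$ and accepted by $F$, respectively.

**Lemma 1.** *For any filter $F$, we have $|A_F|=\rho(O_F)$, and each packet of $A_F$ is nominated within its window.*

*Proof.* The set $A_F$ is feasible. A rejected packet is infeasible together with a subset of $A_F$, and thus also together with $A_F$. So $A_F$ is a maximal feasible subset of $O_F$, and (F2) gives the first claim. The nominations form the EDF schedule of $A_F$, so (F1) gives the second. □

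A *channel* is a collection of filters that share one unit of speed. In each step, it sends the heaviest packet nominated by its filters and discards the other nominees. In our algorithms, each filter belongs to one channel, and each packet is accepted by at most one filter.

**Lemma 2.** *If a filter $F$ belongs to a channel $C$, then for every $\theta$, the channel $C$ sends at least $|A_F^\theta|$ packets of weight at least $\theta$.*

*Proof.* The packets of $A_F^\theta$ are nominated in distinct steps. In each of these steps, $C$ sends a packet at least as heavy as the nominee of $F$. □

### 3.2 Filter Trees

Take $2^h$ consecutive disjoint intervals of weights, called *classes*. A *filter tree* of height $h$ is a complete binary tree whose leaves are these classes in increasing order. Each internal node has a *lower* child and an *upper* child, and it holds a filter, which we identify with the node.

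A packet that enters the tree walks from the root towards its class. Whenever it is about to move from a node $v$ to the upper child, it is offered to $v$. If it is accepted, its walk ends. The whole walk takes place in the release step. Let $U_c$ be the set of packets that reach the leaf $c$.

**Lemma 3.** *Let $X$ be the set of packets that enter a filter tree, let $\theta$ lie in class $c$, and let $P$ be the set of internal nodes on the path from the root to $c$. Then*

$$\rho(X^\theta)\le\sum_{v\in P}|A_v^\theta|+\rho(U_c).$$

*If $\theta$ is the minimum of class $c$ and $c$ is not the lowest class, then the term $\rho(U_c)$ can be omitted.*

*Proof.* Split $P$ into the set $P^-$ of nodes where the path goes to the lower child and the set $P^+$ of nodes where it goes to the upper child.

A packet of $X^\theta$ has class $c$ or higher. Hence it is accepted at a node of $P$, or it reaches $c$, or it leaves the path at a node $v\in P^-$. In the last case it is offered to $v$. Therefore

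$$X^\theta\subseteq\bigcup_{v\in P^-}O_v\;\cup\bigcup_{v\in P^+}A_v^\theta\;\cup\;U_c. \tag{2}$$

For $v\in P^-$, all packets of $O_v$ belong to classes above $c$. So $A_v=A_v^\theta$, and $\rho(O_v)=|A_v^\theta|$ by Lemma 1. The first claim now follows from (2) by subadditivity.

For the second claim, let $u$ be the deepest node of $P^+$, which exists because $c$ is not the lowest class. Then $c$ is the lowest class under the upper child of $u$. All packets of $O_u$ thus have weight at least $\theta$, and $\rho(O_u)=|A_u^\theta|$. As $U_c\subseteq O_u$, we may replace $A_u^\theta\cup U_c$ by $O_u$ in (2). □

A single tree already handles a fixed set of weights.

**Theorem 4.** *If all weights belong to a known set of $k\le2^s-1$ values, then there is a deterministic 1-competitive algorithm of speed $s$.*

*Proof.* Adding values if necessary, let them be $v_1<\dots<v_k$ with $k=2^s-1$. Use a filter tree of height $s$ with classes $(0,v_1),[v_1,v_2),\dots,[v_k,\infty)$, and let the filters of each depth form one channel.

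The nodes of a root-to-leaf path belong to distinct channels. By Lemma 2 and the second part of Lemma 3, for each $\theta\in\{v_1,\dots,v_k\}$ the algorithm sends at least $\rho(J^\theta)$ packets of weight at least $\theta$. No other weights occur, so the same holds for every $\theta>0$. We integrate over $\theta$ and apply (1). □

## 4 Upper Bound Construction

Fix a speed $s\ge4$, and let $h=s-4$ and $B=2^h$. For an integer $c$, *class* $c$ is the interval $[\phi^c,\phi^{c+1})$. For an integer $b$, *block* $b$ consists of the classes $bB,\dots,(b+1)B-1$.

**Definition 5.** *The algorithm CASCADE has an entry filter $E_b$ and a filter tree of height $h$ for each block $b$. It also has an exit filter $G_c$ for each class $c$.*

*A new packet of class $c$ in block $b$ is first offered to $E_b$. If it is rejected, it enters the tree of block $b$. If it then reaches the leaf $c$, it is offered to $G_c$. If $G_c$ rejects it too, it is dropped.*

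*There are $h+4=s$ channels:*

- *two entry channels, containing the filters $E_b$ with even and with odd $b$, respectively;*
- *$h$ tree channels, each containing the filters of one depth from all trees;*
- *two exit channels, containing the filters $G_c$ with even and with odd $c$, respectively.*

A filter is created only when it is first offered a packet, so only finitely many exist at any time.

### 4.1 Bounding the Gain of the Entry and Tree Channels

Let $N(\theta)$ be the number of packets of weight at least $\theta$ sent by the entry and tree channels together.

**Lemma 6.** *If $\theta$ lies in class $c$, then $\rho(J^\theta)\le N(\theta)+\rho(U_c)+\rho(J^{\phi^B\theta})$.*

*Proof.* Let $b$ be the block of class $c$. We split $J^\theta$ into four parts and bound the rank of each.

- Packets of blocks $b+2$ and above have weight at least $\phi^{(b+2)B}>\phi^B\theta$. Their rank is at most $\rho(J^{\phi^B\theta})$.
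- The packets of block $b+1$ are exactly those offered to $E_{b+1}$, and all of them are heavier than $\theta$. By Lemma 1, their rank is $|A_{E_{b+1}}^\theta|$.
- The packets of $J^\theta$ accepted by $E_b$ have rank $|A_{E_b}^\theta|$.
- The remaining packets enter the tree of block $b$. By Lemma 3, their rank is at most $\sum_{v\in P}|A_v^\theta|+\rho(U_c)$, where $P$ is the path to $c$.

The filters $E_b$, $E_{b+1}$ and the $h$ filters of $P$ belong to pairwise distinct entry and tree channels. By Lemma 2, the corresponding terms sum to at most $N(\theta)$. □

### 4.2 Bounding the Gain of the Exit Channels

Class $c$ has length $(\phi-1)\phi^c=\phi^{c-1}$. The term $\rho(U_c)$ of Lemma 6 therefore integrates to $\sum_c\phi^{c-1}\rho(U_c)$. The exit channels earn at least this much.

**Lemma 7.** *The exit channels send total weight at least $\sum_c\phi^{c-1}\rho(U_c)$.*

*Proof.* By Lemma 1, the filter $G_c$ makes exactly $\rho(U_c)$ nominations. Give each of them the charge $\phi^{c-1}$.

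Fix a step and an exit channel with at least one nominee, and let $c$ be the highest class among its nominees. The channel sends weight at least $\phi^c$. Its nominees come from distinct classes among $c,c-2,c-4,\dots$, so their total charge is at most

$$\frac{\phi^{c-1}}{1-\phi^{-2}}=\phi^c.$$

Summing over all steps and both channels proves the lemma. □

### 4.3 The Competitive Ratio

**Theorem 8.** *For every $s\ge4$, CASCADE has competitive ratio at most $1+1/(\phi^{2^{s-4}}-1)$. For $s\ge6$, this is at most $1+2^{-2^{s-5}}$.*

*Proof.* The entry and tree channels send weight $\int_0^\infty N(\theta)\,d\theta$. By (1),

$$\int_0^\infty\rho(J^{\phi^B\theta})\,d\theta=\phi^{-B}\,\mathrm{OPT}(J).$$

Integrating Lemma 6 and applying Lemma 7, we obtain

$$\mathrm{OPT}(J)\le\mathrm{CASCADE}(J)+\phi^{-B}\,\mathrm{OPT}(J),$$

which is the first claim. For the second, put $n=2^{s-5}\ge2$. Then $\phi^B-1=(\phi^2)^n-1\ge2.6^n-1\ge2^n$. □

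## 5 Lower Bound Construction

A *pattern* of length $T$ is a set of packets without weights whose windows lie in $[1,T]$. It is *locally feasible* if, for each step $t$, the packets whose windows contain $t$ form a feasible set. We first show that a dense locally feasible pattern yields a lower bound, and then we construct such patterns.

### 5.1 From Patterns to Instances

The next lemma is a quantitative, randomized form of the argument of Chrobak et al. [CEN+03].

**Lemma 9.** *Let $\delta>0$. Consider a locally feasible pattern of length $T$ with at least $(s+\delta)T$ packets, of which $n_t$ have deadline $t$. Then every randomized algorithm of speed $s$ has competitive ratio at least $1+1/W$, where*

$$W=\prod_{t=1}^T\left(1+\frac{2n_t}{\delta}\right).$$

*The hard instances use only windows of the pattern, and their weights come from a fixed set of at most $T$ values.*

*Proof.* Let $v_1=1$ and $v_{t+1}=(1+2n_t/\delta)\,v_t$, so that $v_{T+1}=W$. Give weight $v_t$ to each packet with deadline $t$. The total weight of the packets with deadline before $t$ telescopes to

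$$S_t=\sum_{u<t}n_uv_u=\frac\delta2\,(v_t-1).$$

Let $J_t$ consist of the packets released in steps $1,\dots,t$, and run the algorithm on $J_T$. It sends at most $sT$ packets, so at least $\delta T$ packets expire. Hence there is a step $t$ such that, in expectation, at least $\delta$ packets with deadline $t$ expire. The instances $J_t$ and $J_T$ agree up to step $t$, so the same is true on $J_t$.

The instance $J_t$ consists of the packets with deadline before $t$ and the packets whose windows contain $t$. Let $L$ be the total weight of the latter. Local feasibility gives $\mathrm{OPT}(J_t)\ge L$, whereas

$$\mathbf E[\mathrm{ALG}(J_t)]\le S_t+L-\delta v_t\le L-\delta/2.$$

Finally, $\mathrm{OPT}(J_t)\le S_{T+1}\le\delta W/2$. Thus $\mathbf E[\mathrm{ALG}(J_t)]\le(1-1/W)\,\mathrm{OPT}(J_t)$, and the lemma follows. □

### 5.2 Streams

**Definition 10.** *Let $g$ divide both $x$ and $T$, where $x\le T$. For each multiple $a$ of $g$ with $0\le a\le T-x$, the $(x,g)$-stream contains a batch of $g$ packets with window $[a+1,a+x]$.*

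A stream has $T-x+g$ packets, which is almost one per step. Nevertheless, many streams can be superimposed without losing local feasibility.

**Lemma 11.** *If $x_j\ge g_j+\sum_{i<j}x_i$ for all $j$, then the union of the $(x_i,g_i)$-streams for $i=0,\dots,n$ is locally feasible.*

*Proof.* Fix a step $t$ and an interval $I$. By (F1), it suffices to show that at most $|I|$ packets have a window that contains $t$ and lies in $I$.

The sequence $x_i$ is increasing. If $|I|<x_0$, there are no such packets. Otherwise, let $j$ be the largest index with $x_j\le|I|$. Streams with a larger index contribute nothing.

For $i<j$, the condition $t\in[a+1,a+x_i]$ confines $a$ to $x_i$ consecutive integers. So stream $i$ contributes at most $x_i/g_i$ batches, i.e., at most $x_i$ packets.

For stream $j$, the condition $[a+1,a+x_j]\subseteq I$ confines $a$ to $|I|-x_j+1$ consecutive integers. So this stream contributes at most $(|I|-x_j)/g_j+1$ batches, i.e., at most $|I|-x_j+g_j$ packets.

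The total is at most $\sum_{i<j}x_i+|I|-x_j+g_j\le|I|$. □

The simplest choice of streams gives the necessary speeds in the last two rows of Table 1.

**Theorem 12.** *No randomized algorithm of speed $s$ is 1-competitive, even if all spans are at most $2^s$ and all weights belong to a suitable known set of $2^{s+1}-1$ values.*

*Proof.* Take $T=2^{s+1}-1$ and the $(2^i,1)$-streams for $i=0,\dots,s$. They satisfy the condition of Lemma 11. Together they contain $(s+1)(T+1)-T=sT+s+1$ packets, so Lemma 9 applies with $\delta=(s+1)/T$. □

### 5.3 The Competitive Ratio

With batches of size 1, about $s$ packets expire in a typical step. Even for constant $\delta$, this gives $W=s^{\Theta(T)}$. Larger batches concentrate the deadlines of long packets on a sparse set of steps, and reduce $W$ to $2^{O(T)}$.

**Theorem 13.** *For every $s\ge1$, every randomized algorithm of speed $s$ has competitive ratio at least $1+2^{-2^{s+5}}$.*

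*Proof.* Take $T=2^{s+3}$ and the $(x_i,g_i)$-streams for $i=0,\dots,s+1$, where

$$g_i=2^{\lfloor i/2\rfloor}\qquad\text{and}\qquad x_i=2^{i+1}-g_i.$$

Clearly, $g_i$ divides $x_i$ and $T$. Since $\sum_{i<j}g_i\ge2g_j-2$, we have

$$x_j-\sum_{i<j}x_i=2-g_j+\sum_{i<j}g_i\ge g_j.$$

So the pattern is locally feasible by Lemma 11. The number of its packets is at least $\sum_{i=0}^{s+1}(T-2^{i+1})\ge(s+1)T$, and we may apply Lemma 9 with $\delta=1$.

It remains to bound $W$. Let $2^{\nu(t)}$ be the largest power of two dividing $t$. Stream $i$ has at most one batch with deadline $t$, and it has none unless $g_i$ divides $t$. Each power of two occurs at most twice among the $g_i$. Hence

$$n_t\le2\,(1+2+\dots+2^{\nu(t)})=4\cdot2^{\nu(t)}-2,$$

and so $1+2n_t\le2^{3+\nu(t)}$. As $\sum_{t=1}^T\nu(t)=T-1$, we get $W\le2^{4T}=2^{2^{s+5}}$. □

Theorems 8 and 13 together determine the trade-off.

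**Corollary 14.** *Both $R_{\rm det}(s)$ and $R_{\rm rand}(s)$ are $1+2^{-\Theta(2^s)}$. For $0<\varepsilon\le1/4$, the least speed of a $(1+\varepsilon)$-competitive algorithm, deterministic or randomized, lies between $\log\log(1/\varepsilon)-5$ and $\lceil\log\log(1/\varepsilon)\rceil+5$.*

## 6 Packets with Bounded Spans

In this section the weights are arbitrary, but all spans are at most $\Delta$. By Theorem 12, ratio 1 requires speed at least $\lfloor\log\Delta\rfloor+1$. We match this up to an additive constant. All constants hidden in $O(\cdot)$ are absolute.

The idea is to work a little, in every step, on each packet of the current offline optimum. We choose the rates so that their sum is $\log\Delta+O(1)$, and so that a packet that stays in the optimum collects a full unit of work. To turn this fractional work into transmissions, we pool packets with similar windows.

Order the packets by non-increasing weight, breaking ties by order of arrival. Let $M_t$ be the set chosen by the greedy procedure of (F2) from all packets released up to step $t$, including expired ones. Let $M$ be the set it chooses from the whole instance. The procedure rejects a packet exactly when the packet lies in the matroid closure of its predecessors, and new arrivals only enlarge this closure. Hence

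$$p\in M\ \text{ implies }\ p\in M_t\ \text{ for all } t\ge r_p. \tag{3}$$

### 6.1 Cells and Rates

A packet has *scale* $j$ if its span lies in $[2^j,2^{j+1})$. Let $\ell_j=\lceil2^{3j/4}/8\rceil$, and note that $\ell_j\le2^j$. A *cell* consists of all packets of one scale $j$ that have the same values $\alpha=\lfloor r_p/\ell_j\rfloor$ and $\beta=\lfloor d_p/\ell_j\rfloor$. The *core* of this cell is the interval

$$[\,\alpha\ell_j+\ell_j-1,\ \beta\ell_j-\ell_j+1\,].$$

For each step $t$ of the core, the interval $[t,t+\ell_j-1]$ lies in the window of every packet of the cell. Moreover, the core omits at most $3(\ell_j-1)\le\frac38\,2^{3j/4}$ steps of any such window.

For a step $t$ in the window of $p$, let

$$m_p(t)=2\max\{t-r_p,\ d_p-t\}+1.$$

This is the length of the shortest interval that is centered at $t$ and contains the window of $p$. Let $Z_p$ be the sum of $1/m_p(t)$ over the core of the cell of $p$.

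**Lemma 15.** *If $p$ has scale $j$, then $Z_p\ge1/8$ and $1/Z_p\le1/\ln2+O(2^{-j/4})$.*

*Proof.* Let $x$ be the span of $p$, and let $Z$ be the sum of $1/m_p(t)$ over its whole window. We have $x\le m_p(t)\le2x-1$, so $Z\ge1/2$. Each odd number in $[x+1,2x-1]$ equals $m_p(t)$ for two steps $t$. Using $2/m\ge1/m+1/(m+1)$, we get

$$Z\ge\sum_{m=x+2}^{2x}\frac1m\ge\ln\frac{2x+1}{x+2}\ge\ln2-\frac2x.$$

Each step outside the core contributes at most $1/x\le2^{-j}$ to $Z$, so $Z_p\ge Z-\frac38\,2^{-j/4}$. Hence $Z_p\ge1/8$ and $Z_p\ge\ln2-3\cdot2^{-j/4}$. Together, these two inequalities give the bound on $1/Z_p$. □

The *rate* of $p$ in step $t$ is

$$y_p(t)=\frac1{Z_p\,m_p(t)}$$

if $p\in M_t$ and $t$ lies in the core of the cell of $p$. Otherwise $y_p(t)=0$. The rates for step $t$ can be computed in step $t$.

**Lemma 16.** *In every step $t$, we have $\sum_py_p(t)\le\log\Delta+O(1)$.*

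*Proof.* Consider the packets of $M_t$ whose windows contain $t$. They form a feasible set, so for every $m$, at most $m$ of them have $m_p(t)\le m$. Thus the $i$-th smallest value of $m_p(t)$ is at least $i$, and there are fewer than $2\Delta$ such packets. It follows that

$$\sum_p\frac1{m_p(t)}\le\ln\Delta+O(1).$$

Likewise, at most $2^{j+2}$ of these packets have scale $j$. Each of them has $m_p(t)\ge2^j$, so together they contribute at most 4 to this sum. By Lemma 15,

$$\sum_py_p(t)\le\frac{\ln\Delta+O(1)}{\ln2}+\sum_{j\ge0}O(2^{-j/4})=\log\Delta+O(1).\qquad\square$$

### 6.2 The Algorithm

Each cell has a counter, initially zero. In step $t$, the counter grows by the total rate of the packets of the cell. Each time it reaches a new positive integer, the cell issues a *token* with window $[t,t+\ell_j-1]$, where $j$ is the scale of the cell.

Tokens are served by EDF at speed $s$. Serving a token means sending the heaviest unsent packet of its cell, if there is one. This is legal, because the window of a token lies in the window of every packet of its cell.

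**Lemma 17.** *Every interval $I$ contains the windows of at most $(\log\Delta+O(1))\,|I|$ tokens.*

*Proof.* Such a token is issued during $I$, by a cell whose core meets $I$ and whose scale $j$ satisfies $\ell_j\le|I|$. The number of tokens that a cell issues during $I$ exceeds the growth of its counter during $I$ by less than one. By Lemma 16, the total growth of all counters is at most $(\log\Delta+O(1))\,|I|$. It remains to show that $O(|I|)$ cells are involved.

Fix a scale $j$ with $\ell_j\le|I|$. A packet of scale $j$ whose window meets $I$ is released in a fixed interval of length $|I|+2^{j+1}$. Since $\ell_j\le|I|$ and $\ell_j\le2^j$, this leaves $O(|I|\,2^j/\ell_j^2)$ possible values of $\alpha$. For each of them, there are $O(2^j/\ell_j)$ possible values of $\beta$. So the number of cells of scale $j$ that are involved is

$$O\!\left(|I|\cdot4^j/\ell_j^3\right)=O\!\left(|I|\cdot2^{-j/4}\right).$$

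The sum over all $j$ is $O(|I|)$. □

**Theorem 18.** *On instances with spans at most $\Delta$, the least speed of a 1-competitive algorithm, deterministic or randomized, is $\log\Delta+O(1)$.*

*Proof.* The lower bound follows from Theorem 12. For the upper bound, Lemma 17 and (F1) show that at some speed $s=\log\Delta+O(1)$, every token is served within its window.

Fix a cell $K$. By (3) and the definition of $Z_p$, the rates of each packet $p\in K\cap M$ sum to exactly 1. So $K$ issues at least $|K\cap M|$ tokens, and the algorithm sends the $|K\cap M|$ heaviest packets of $K$. Their weight is at least that of $K\cap M$. Summing over all cells gives $\mathrm{ALG}(J)\ge\mathrm{OPT}(J)$. □
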